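\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\setenumerate{noitemsep, topsep=0pt}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\tH}{\textnormal{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\SL}{\textnormal{SL}}
\newcommand{\SU}{\textnormal{SU}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\title{Simple closed curves and character rings in higher rank}
\author{Claude}
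\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the subring of the character ring of a surface generated by functions of simple closed curves. For $\SL_2$ it is the whole ring, and this underlies the proof by Goldman and Xia of ergodicity of the mapping class group action. We determine exactly when the same holds for $\SL_n$: among surfaces of negative Euler characteristic, the only other case is $\SL_3$ on the one-holed torus. On closed surfaces of genus at least two, generation fails for every simple group of rank at least two, and for $\SL_n$ it still fails if Poisson brackets are allowed. The obstruction is a derivation built from the intersection form of a cyclic cover.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Let $\Sigma$ be a compact connected oriented surface with fundamental group $\pi$, and let $G$ be a connected complex algebraic group with simple Lie algebra. The \emph{character ring} $\cO(\Sigma, G)$ is the ring of conjugation-invariant regular functions on the variety $\Hom(\pi, G)$. A closed curve $\gamma$ and a regular class function $h$ on $G$ give an element $h_\gamma \colon \rho \mapsto h(\rho(\gamma))$ of this ring. We write $\cS(\Sigma, G)$ for the subalgebra generated by
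\begin{equation*}
\left\{ h_\gamma \ \big| \ h \in \C[G]^G \text{ and } \gamma \text{ is a simple closed curve on } \Sigma \right\}.
\end{equation*}
Boundary curves count as simple. For $G = \SL_n$ put $t_\gamma(\rho) = \tr \rho(\gamma)$. By Newton's identities, $\cS(\Sigma, \SL_n)$ is generated by the traces $t_{\gamma^m}$ of positive powers of simple closed curves.

The following theorem decides when these traces suffice.

\begin{theorem}\label{thm:classification}
Let $\chi(\Sigma) < 0$ and $n \geq 2$. Then $\cS(\Sigma, \SL_n) = \cO(\Sigma, \SL_n)$ if and only if either $n = 2$, or $n = 3$ and $\Sigma$ is the one-holed torus.
\end{theorem}

Both positive cases were known. For $n = 2$ the identity $t_{\alpha\beta} + t_{\alpha\beta^{-1}} = t_\alpha t_\beta$ removes double points one at a time. Goldman and Xia \cite{GX} used this to show that the twist flows along simple closed curves span the tangent spaces of the smooth part of the $\SU(2)$-character variety, and deduced that the mapping class group acts ergodically. Lawton's generators \cite{Lawton} for the $\SL_3$-character ring of the free group of rank two are all simple on the one-holed torus, and Goldman, Lawton and Xia \cite{GLX} extended the method to that case. Ergodicity for general compact groups was proved in a different way by Pickrell and Xia \cite{PX}. In higher rank, Bridgeman, Canary and Labourie \cite{BCL} showed that simple closed curves determine a Hitchin representation of a closed surface of genus at least three.

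To our knowledge, it was not known for any closed surface of genus at least two and any $n \geq 3$ whether simple closed curves generate the character ring. Theorem \ref{thm:classification} says that they never do.

\subsection{Other groups and Poisson brackets}

Most of Theorem \ref{thm:classification} is a special case of a statement that holds in every Lie type.

\begin{theorem}\label{thm:all_groups}
Suppose that $\chi(\Sigma) < 0$, that $\Sigma$ is not the one-holed torus, and that $G$ has rank at least two. Then $\cS(\Sigma, G) \neq \cO(\Sigma, G)$. More precisely, there is a curve $\gamma$ with one double point such that $\rho \mapsto \tr \Ad \rho(\gamma)$ does not belong to $\cS(\Sigma, G)$.
\end{theorem}

The character ring carries Goldman's Poisson bracket \cite{Goldman}. The bracket of two simple curves usually involves non-simple ones, so brackets might be expected to supply the missing functions. They do not.

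\begin{theorem}\label{thm:poisson}
Let $\Sigma$ be closed of genus at least two, and let $n \geq 3$. Then $\cS(\Sigma, \SL_n)$ is contained in a proper Poisson subalgebra of $\cO(\Sigma, \SL_n)$.
\end{theorem}

Sikora \cite{Sikora} defined the $\SL_n$ skein algebra of $\Sigma$, a $\C[q^{\pm 1/n}]$-algebra spanned by webs in $\Sigma \times [0,1]$. He showed that setting $q^{1/n} = 1$ gives an algebra surjection onto $\cO(\Sigma, \SL_n)$, compatible with inclusions of subsurfaces. A web lying over an annulus in $\Sigma$ is therefore sent into $\cS(\Sigma, \SL_n)$, and Theorem \ref{thm:all_groups} has the following consequence.

\begin{corollary}\label{cor:skein}
Let $\Sigma$ be as in Theorem \ref{thm:all_groups} and let $n \geq 3$. The $\SL_n$ skein algebra of $\Sigma$ is not generated over $\C[q^{\pm 1/n}]$ by simple closed curves, even if they are decorated by arbitrary annular webs.
\end{corollary}

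\subsection{Other results}

For large $n$ the failure is more severe, and it persists if we allow a bounded number of double points. Let $\cS_k(\Sigma, G)$ be the subalgebra generated by the functions $h_\gamma$ for which $\gamma$ has at most $k$ double points. We deduce the next statement from the covers constructed by Malestein and Putman \cite{MP} for surfaces with boundary and by Klukowski \cite{Klukowski} in general. Infinite representations in which all simple closed curves have finite order were first found by Koberda and Santharoubane \cite{KS}.

\begin{theorem}\label{thm:not_finite}
Let $\Sigma$ have genus at least two, and let $k \geq 0$. There is an integer $n_0$ with the following properties.
\begin{enumerate}[label=(\arabic*)]
\item There is a path of representations $\pi \rightarrow \SU(n_0)$, all but countably many of them irreducible, along which the character varies but every function in $\cS_k(\Sigma, \SL_{n_0})$ is constant.
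\item For every $n \geq n_0$, the ring $\cO(\Sigma, \SL_n)$ is not integral over $\cS_k(\Sigma, \SL_n)$.
\end{enumerate}
\end{theorem}

\subsection{Outline and organisation}

To show that a subalgebra is proper, we find a nonzero derivation at a point which vanishes on its generators.

In Section \ref{ssec:pairing} we recall a bilinear form on the homology of a cyclic cover for which lifts of simple curves are isotropic. In Section \ref{ssec:derivation} we use the cohomology of the cover to parametrise representations into the normaliser of a maximal torus. The bilinear form becomes a second-order differential operator on the parameter space. A symmetry forces the first derivatives of invariant functions to vanish at the origin, so this operator is a derivation there. Theorem \ref{thm:all_groups} follows in Section \ref{ssec:proof_all_groups}.

Section \ref{sec:sln} concerns $\SL_n$. It contains the proofs of Theorems \ref{thm:classification}, \ref{thm:poisson} and \ref{thm:not_finite}, in this order.

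\section{A derivation from the homology of a cyclic cover}\label{sec:derivation}

Throughout this section $G$ has rank at least two. Let $T$ be a maximal torus, with Lie algebra $\mathfrak{t}$. Choose two distinct simple roots which are not orthogonal. The product of the two reflections rotates a plane through an angle $2\pi/d$, where $d \in \{3,4,6\}$, and fixes the orthogonal complement. Lift it to an element $s$ of the normaliser of $T$, and put $\zeta = \exp(2\pi i/d)$. There are nonzero $e, f \in \mathfrak{t}$ with
\begin{equation}\label{eq:eigenvectors}
\Ad(s) e = \zeta e, \qquad \Ad(s) f = \zeta^{-1} f.
\end{equation}
Both eigenspaces in $\mathfrak t$ are lines. The Killing form $\kappa$ is nondegenerate on $\mathfrak{t}$ and invariant under $s$, so $\kappa(e,f) \neq 0$.

We also fix a surjective homomorphism $\varphi \colon \pi \rightarrow \Z$. It will be specified in Section \ref{ssec:proof_all_groups}.

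\subsection{The intersection form of the cover}\label{ssec:pairing}

Let $N = \varphi^{-1}(d\Z)$, and let $\widetilde{\Sigma} \rightarrow \Sigma$ be the corresponding cyclic cover. Put $H = \tH_1(\widetilde{\Sigma}; \C) = N^{\textnormal{ab}} \otimes \C$, and write $[\gamma] \in H$ for the class of $\gamma \in N$. Choose $\tau \in \pi$ with $\varphi(\tau) = 1$. Let $\sigma$ be the deck transformation taking the initial point of a lift of $\tau$ to its final point, so that $\sigma [\gamma] = [\tau \gamma \tau^{-1}]$. With a dot denoting the algebraic intersection number, define
\begin{equation*}
B(x,y) = \sum_{j \in \Z/d} \zeta^{-j} \, (\sigma^j x \cdot y) \qquad \text{for } x, y \in H.
\end{equation*}
This is the classical Reidemeister pairing, evaluated at a character of the deck group. Since $\sigma$ preserves intersection numbers,
\begin{equation}\label{eq:equivariance}
B(\sigma x, y) = \zeta B(x,y), \qquad B(x, \sigma y) = \zeta^{-1} B(x,y).
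\end{equation}
In particular, $B([\gamma],[\gamma])$ depends only on the conjugacy class of $\gamma \in N$ in $\pi$.

Suppose that $\gamma$ is an immersed closed curve whose only singularities are transverse double points. Each double point $p$ divides $\gamma$ into two loops $\gamma_p^1, \gamma_p^2$, which we call its \emph{lobes}. We order them so that their initial tangent vectors form a positive basis.

\begin{lemma}\label{lmm:double_points}
If such a curve $\gamma$ represents an element of $N$, then
\begin{equation*}
B([\gamma],[\gamma]) = \sum_p \left( \zeta^{-\varphi(\gamma_p^1)} - \zeta^{-\varphi(\gamma_p^2)} \right),
\end{equation*}
where $p$ runs over the double points. In particular, $B([\gamma],[\gamma]) = 0$ when $\gamma$ is simple.
\end{lemma}

\begin{proof}
Let $\tilde{\gamma}$ be a closed lift of $\gamma$. Consider an ordered pair of distinct parameters $(r,r')$ with $\gamma(r) = \gamma(r')$. There is exactly one $j \in \Z/d$ such that $\sigma^j \tilde{\gamma}(r) = \tilde{\gamma}(r')$, namely the value of $\varphi$ on the lobe running from $r$ to $r'$. Give the pair the sign of the basis $(\dot{\gamma}(r), \dot{\gamma}(r'))$.

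For $j \neq 0$ the map $\sigma^j$ has no fixed points, so the pairs belonging to $j$ account for all crossings of $\sigma^j \tilde{\gamma}$ with $\tilde{\gamma}$. Their signs therefore add up to $\sigma^j [\gamma] \cdot [\gamma]$. The same is true for $j = 0$, because $(r,r')$ cancels $(r',r)$ and $[\gamma] \cdot [\gamma] = 0$. Multiply by $\zeta^{-j}$, sum over $j$, and collect the two pairs over each double point.
\end{proof}

\subsection{Construction of the derivation}\label{ssec:derivation}

Let $Z^+$ and $Z^-$ be the finite-dimensional spaces of twisted cocycles
\begin{equation*}
Z^\pm = \left\{ u \colon \pi \rightarrow \C \ \big| \ u(\alpha\beta) = u(\alpha) + \zeta^{\pm\varphi(\alpha)} u(\beta) \text{ for all } \alpha, \beta \in \pi \right\}.
\end{equation*}

\begin{lemma}\label{lmm:cocycles}
There are $u_1, \dots, u_m \in Z^+$ and $v_1, \dots, v_m \in Z^-$ such that
\begin{equation*}
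B([\alpha],[\beta]) = \sum_{l=1}^m u_l(\alpha) v_l(\beta) \qquad \text{for all } \alpha, \beta \in N.
\end{equation*}
\end{lemma}

\begin{proof}
Choose a basis $\lambda_1, \dots, \lambda_m$ of the space of functionals $B(\,\cdot\,, y)$. There are unique $\mu_l \in H^*$ with $B(x,y) = \sum_l \lambda_l(x) \mu_l(y)$. By (\ref{eq:equivariance}) we have $\lambda_l \circ \sigma = \zeta \lambda_l$ and $\mu_l \circ \sigma = \zeta^{-1} \mu_l$.

The class $[\tau^d]$ is fixed by $\sigma$ and $\zeta \neq 1$, so $\lambda_l([\tau^d]) = 0$. Hence the formula $u_l(\alpha \tau^j) = \lambda_l([\alpha])$, for $\alpha \in N$ and $j \in \Z$, gives a well-defined function on $\pi$. It lies in $Z^+$, because for $\alpha, \beta \in N$ we have
\begin{equation*}
u_l(\alpha \tau^j \beta \tau^{j'}) = \lambda_l \big( [\alpha] + \sigma^j [\beta] \big) = u_l(\alpha\tau^j) + \zeta^j u_l(\beta\tau^{j'}).
\end{equation*}
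In the same way $\mu_l$ gives a cocycle $v_l \in Z^-$.
\end{proof}

For $(u,v) \in Z^+ \times Z^-$ define
\begin{equation*}
\rho_{u,v}(\gamma) = \exp \big( u(\gamma) e + v(\gamma) f \big) \, s^{\varphi(\gamma)}.
\end{equation*}
The vectors $e$ and $f$ commute, so (\ref{eq:eigenvectors}) and the cocycle identities show that $\rho_{u,v}$ is a homomorphism $\pi \rightarrow G$. Write $\rho_0 = \rho_{0,0}$. Each $F \in \cO(\Sigma,G)$ gives a holomorphic function $\widehat{F}(u,v) = F(\rho_{u,v})$ on $Z^+ \times Z^-$. Taking directional derivatives along the cocycles of Lemma \ref{lmm:cocycles}, we set
\begin{equation*}
D(F) = \sum_{l=1}^m \big( \partial_{u_l} \partial_{v_l} \widehat{F} \big)(0,0).
\end{equation*}

\begin{proposition}\label{prop:derivation}
The linear map $D \colon \cO(\Sigma,G) \rightarrow \C$ has the following properties, where $h$ is any regular class function on $G$.
\begin{enumerate}[label=(\arabic*)]
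\item\label{sprop:leibniz} $D(F_1 F_2) = F_1(\rho_0) D(F_2) + F_2(\rho_0) D(F_1)$. In particular, $\ker D$ is a unital subalgebra.
\item\label{sprop:outside} If $\gamma \notin N$, then $D(h_\gamma) = 0$.
\item\label{sprop:inside} If $\gamma \in N$, then $D(h_\gamma) = c \cdot B([\gamma],[\gamma])$, where
\begin{equation*}
c = \frac{\partial^2}{\partial x \, \partial y} \bigg|_{x=y=0} h \big( \exp(xe+yf) \, s^{\varphi(\gamma)} \big).
\end{equation*}
\end{enumerate}
\end{proposition}

\begin{proof}
\ref*{sprop:leibniz} Conjugation by $s$ takes $\rho_{u,v}$ to $\rho_{\zeta u, \zeta^{-1} v}$. Thus $\widehat{F}(\zeta u, \zeta^{-1} v) = \widehat{F}(u,v)$ for every invariant function $F$. Since $\zeta \neq 1$, all first derivatives of $\widehat{F}$ vanish at the origin. The two cross terms in $\partial_{u_l}\partial_{v_l}(\widehat{F}_1 \widehat{F}_2)$ are therefore zero there.

\ref*{sprop:outside} Put $j = \varphi(\gamma)$, so that $\zeta^j \neq 1$, and let
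\begin{equation*}
X = \frac{u(\gamma)}{1-\zeta^{j}} \, e + \frac{v(\gamma)}{1-\zeta^{-j}} \, f.
\end{equation*}
Then $\exp(X) s^j \exp(-X) = \exp \big( X - \Ad(s^j) X \big) s^j = \rho_{u,v}(\gamma)$. Hence $\widehat{h_\gamma}$ is the constant $h(s^j)$.

\ref*{sprop:inside} The function $\widehat{h_\gamma}$ depends on $(u,v)$ only through the linear coordinates $x = u(\gamma)$ and $y = v(\gamma)$. The chain rule gives $D(h_\gamma) = c \sum_l u_l(\gamma) v_l(\gamma)$, and Lemma \ref{lmm:cocycles} identifies the sum.
\end{proof}

\begin{corollary}\label{cor:kernel}
For every choice of $\varphi$ we have $\cS(\Sigma,G) \subseteq \ker D$.
\end{corollary}

\begin{proof}
Let $\gamma$ be simple. If $\gamma \notin N$, then $D(h_\gamma) = 0$ by Proposition \ref{prop:derivation}\ref*{sprop:outside}. If $\gamma \in N$, then $D(h_\gamma) = 0$ by Proposition \ref{prop:derivation}\ref*{sprop:inside} and Lemma \ref{lmm:double_points}. So the subalgebra $\ker D$ contains all generators of $\cS(\Sigma,G)$.
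\end{proof}

\subsection{Proof of Theorem \ref{thm:all_groups}}\label{ssec:proof_all_groups}

It remains to choose $\varphi$ so that $D$ is nonzero.

\begin{proof}[Proof of Theorem \ref{thm:all_groups}]
There are two disjoint simple closed curves $\alpha, \beta$ in the interior of $\Sigma$ whose classes are part of a basis of $\tH_1(\Sigma;\Z)$. In genus at least two, take nonseparating curves on two different handles. In genus one there are at least two boundary components, and we take a nonseparating curve and a boundary-parallel curve. In genus zero there are at least three boundary components, and we take curves parallel to two of them.

Join $\alpha$ to $\beta$ by an embedded arc whose interior misses both. A regular neighbourhood of the union is a pair of pants. It contains a figure-eight curve $\gamma$, with one double point $p$, whose lobes are freely homotopic to $\alpha$ and $\beta$ up to orientation. By the choice of $\alpha$ and $\beta$, there is a homomorphism $\varphi \colon \pi \rightarrow \Z$ with $\varphi(\gamma_p^1) = -1$ and $\varphi(\gamma_p^2) = 1$. Use it to define $D$.

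We have $\varphi(\gamma) = 0$, so $\gamma \in N$, and Lemma \ref{lmm:double_points} gives $B([\gamma],[\gamma]) = \zeta - \zeta^{-1}$. For $h = \tr \circ \Ad$, the constant in Proposition \ref{prop:derivation}\ref*{sprop:inside} is $\tr(\operatorname{ad} e \operatorname{ad} f) = \kappa(e,f)$. Therefore
\begin{equation*}
D(h_\gamma) = \kappa(e,f) \, (\zeta - \zeta^{-1}),
\end{equation*}
which is nonzero because $d \geq 3$. By Corollary \ref{cor:kernel}, $h_\gamma \notin \cS(\Sigma,G)$.
\end{proof}

\begin{remark}
The construction also makes sense for $\SL_2$, with $d = 2$ and $f = e$. In that case $\zeta = \zeta^{-1}$ and every term in Lemma \ref{lmm:double_points} is zero, so $D = 0$. The rank matters because we need an element of order greater than two in the Weyl group.
\end{remark}

\section{Special linear groups}\label{sec:sln}

\subsection{The one-holed torus and proof of Theorem \ref{thm:classification}}\label{ssec:torus}

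Theorem \ref{thm:all_groups} excludes one surface. On it we use the elliptic involution to find two characters which simple closed curves cannot tell apart.

\begin{proposition}\label{prop:torus}
Let $\Sigma$ be the one-holed torus and let $n \geq 4$. There are two representations $\pi \rightarrow \SL_n(\C)$ with different characters on which all functions in $\cS(\Sigma,\SL_n)$ agree.
\end{proposition}

\begin{proof}
Adding trivial summands reduces us to the case $n = 4$. Let $a,b$ be standard free generators of $\pi$, so that the boundary is $aba^{-1}b^{-1}$. Let $\iota$ be the automorphism which inverts $a$ and $b$. It is induced by the elliptic involution and acts as $-1$ on homology. An oriented nonseparating simple closed curve $\gamma$ on $\Sigma$ is determined up to isotopy by its homology class, so $\iota(\gamma)$ is conjugate to $\gamma^{-1}$. On the other hand, $\iota$ preserves the conjugacy class of the boundary.

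For a representation $\rho$, define $\rho'(\gamma) = \big( \rho(\iota(\gamma))^\top \big)^{-1}$. Then $\rho'(\gamma)$ and $\rho(\gamma)$ have the same eigenvalues for every nonseparating simple $\gamma$. The only other nontrivial simple closed curve is the boundary. So $\rho$ and $\rho'$ agree on $\cS(\Sigma,\SL_4)$ as soon as the multiset of eigenvalues of $\rho(aba^{-1}b^{-1})$ is invariant under inversion.

Let $P$ be the permutation matrix with $P \diag(c_1,c_2,c_3,c_4) P^{-1} = \diag(c_2,c_3,c_4,c_1)$. Choose $\mu$ with $\mu^4 = -1$, and for $x,y \in \C^\times$ put
\begin{equation*}
\rho(a) = \mu P, \qquad \rho(b) = \diag \big( xy, \ x^{-1}y, \ x^{-1}y^{-1}, \ xy^{-1} \big).
\end{equation*}
Both matrices have determinant one, and $\rho(aba^{-1}b^{-1}) = \diag(x^{-2}, y^{-2}, x^2, y^2)$ has the required eigenvalues. We have $\rho'(a) = \mu P^{-1}$ and $\rho'(b) = \rho(b)$. For $w = bab^2a^{-1}$ this gives
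\begin{align*}
\tr \rho(w) &= x^{-1}y^3 + x^{-3}y^{-1} + xy^{-3} + x^3y, \\
\tr \rho'(w) &= xy^3 + x^{-3}y + x^{-1}y^{-3} + x^3y^{-1}.
\end{align*}
These Laurent polynomials are different, so the characters differ for generic $x,y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classification}]
The ring $\cO(\Sigma,\SL_n)$ is generated by the traces $t_\gamma$ \cite{Procesi}.

Let $n = 2$, and suppose that $\gamma$ has a double point with lobes $\alpha,\beta$. Then $t_\gamma = t_\alpha t_\beta - t_{\alpha\beta^{-1}}$. Each curve on the right has a representative with fewer double points than $\gamma$, so $t_\gamma \in \cS(\Sigma,\SL_2)$ by induction.

Let $n = 3$ and let $\Sigma$ be the one-holed torus. Lawton \cite{Lawton} proved that the character ring is generated by the traces of $a^{\pm1}$, $b^{\pm1}$, $(ab)^{\pm1}$, $(ab^{-1})^{\pm1}$ and $aba^{-1}b^{-1}$. All these curves are simple.

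In every other case the inclusion $\cS(\Sigma,\SL_n) \subseteq \cO(\Sigma,\SL_n)$ is strict, by Theorem \ref{thm:all_groups} or Proposition \ref{prop:torus}.
\end{proof}

\subsection{Poisson brackets and proof of Theorem \ref{thm:poisson}}\label{ssec:poisson}

Let $\Sigma$ be closed. Let $L$ be the complex vector space whose basis is the set of free homotopy classes of oriented loops, and let $\overline{L}$ be its quotient by the trivial loop. We extend $\gamma \mapsto t_\gamma$ linearly to $L$. The Goldman bracket of two transverse loops is $[\alpha,\beta] = \sum_{p} \varepsilon_p \, \alpha_p\beta_p$. Here $p$ runs over their crossings, $\varepsilon_p$ is the sign of the crossing, and $\alpha_p\beta_p$ is the product of the two loops based at $p$. We need two results about this bracket.

\begin{theorem*}[Goldman \cite{Goldman}]
The bracket makes $L$ a Lie algebra, in which the trivial loop is central. The Poisson bracket on $\cO(\Sigma,\SL_n)$ associated with the trace form satisfies
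\begin{equation}\label{eq:goldman}
\{t_\alpha, t_\beta\} = t_{[\alpha,\beta]} - \tfrac{1}{n} (\alpha \cdot \beta) \, t_\alpha t_\beta.
\end{equation}
\end{theorem*}

\begin{theorem*}[Turaev \cite{Turaev}]
The sum over double points
\begin{equation*}
\delta(\gamma) = \sum_p \big( \gamma_p^1 \otimes \gamma_p^2 - \gamma_p^2 \otimes \gamma_p^1 \big)
\end{equation*}
defines a linear map $\delta \colon L \rightarrow \overline{L} \otimes \overline{L}$. It satisfies $\delta([x,y]) = \operatorname{ad}_x \delta(y) - \operatorname{ad}_y \delta(x)$, where $\operatorname{ad}_x$ acts as a derivation on the tensor product.
\end{theorem*}

We will show that, on traces, our derivation factors through $\delta$.

\begin{proof}[Proof of Theorem \ref{thm:poisson}]
Let $K = \ker \delta$, and let $\mathcal{K} \subseteq \cO(\Sigma,\SL_n)$ be the subalgebra generated by the functions $t_x$ with $x \in K$.

\textbf{Step 1: $\mathcal{K}$ contains $\cS(\Sigma,\SL_n)$.} Let $\gamma$ be simple and let $m \geq 1$. Represent $\gamma^m$ by a closed spiral in an annulus around $\gamma$. It has $m-1$ double points, whose ordered pairs of lobes are $(\gamma^j,\gamma^{m-j})$ for $1 \leq j \leq m-1$. The terms of $\delta(\gamma^m)$ cancel under $j \mapsto m-j$, so $\gamma^m \in K$.

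\textbf{Step 2: $\mathcal{K}$ is a Poisson subalgebra.} By Turaev's identity, $K$ is a Lie subalgebra of $L$. The map $\delta$ preserves the grading by total homology class, so $K$ is spanned by homogeneous elements. If $x,y \in K$ are homogeneous of degrees $\xi,\eta \in \tH_1(\Sigma;\Z)$, then (\ref{eq:goldman}) gives
\begin{equation*}
\{t_x,t_y\} = t_{[x,y]} - \tfrac{1}{n} (\xi \cdot \eta) \, t_x t_y \in \mathcal{K}.
\end{equation*}
The Leibniz rule now shows that $\mathcal{K}$ is closed under brackets.

\textbf{Step 3: $\mathcal{K}$ is proper.} In the construction of Section \ref{sec:derivation}, take $T$ to be the diagonal torus and $s$ to be the permutation matrix of a $3$-cycle. Then $d = 3$ and $s^3 = 1$. Choose $\varphi$ as in the proof of Theorem \ref{thm:all_groups}, so that $D \neq 0$. For $h = \tr$, the constant in Proposition \ref{prop:derivation}\ref*{sprop:inside} equals $\tr(ef)$ for all $\gamma \in N$. Define
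\begin{equation*}
\psi(\alpha \otimes \beta) =
\begin{cases}
\tr(ef) \, \zeta^{-\varphi(\alpha)} & \text{if } \varphi(\alpha) \equiv -\varphi(\beta) \not\equiv 0 \pmod 3, \\
0 & \text{otherwise.}
\end{cases}
\end{equation*}
This vanishes if either loop is trivial, so it is a linear functional on $\overline{L} \otimes \overline{L}$.

We claim that $D(t_\gamma) = \psi(\delta(\gamma))$ for every loop $\gamma$. If $\gamma \notin N$, the left side is zero by Proposition \ref{prop:derivation}\ref*{sprop:outside}. So is the right side, because $\varphi(\gamma_p^1) + \varphi(\gamma_p^2) = \varphi(\gamma)$ at every double point. If $\gamma \in N$, the claim follows from Proposition \ref{prop:derivation}\ref*{sprop:inside} and Lemma \ref{lmm:double_points}; double points whose lobes lie in $N$ contribute zero to both sides.

Hence $D(t_x) = 0$ for all $x \in K$. By Proposition \ref{prop:derivation}\ref*{sprop:leibniz} we conclude that $\mathcal{K} \subseteq \ker D \neq \cO(\Sigma,\SL_n)$.
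\end{proof}

\subsection{Bounded self-intersection and proof of Theorem \ref{thm:not_finite}}\label{ssec:not_finite}

Here we need covers in which the relevant lifts fail to span the homology. The following result is \cite[Corollary 3]{Klukowski}, which extends the work of \cite{MP} to closed surfaces.

\begin{theorem*}[Malestein--Putman, Klukowski]
Let $\Sigma$ have genus at least two, and let $\mathcal{C} \subseteq \pi \setminus \{1\}$ be contained in finitely many $\textnormal{Aut}(\pi)$-orbits. There is a normal subgroup $R \triangleleft \pi$, of index a power of $3$, such that the classes of those powers $\gamma^m$ with $\gamma \in \mathcal{C}$ and $\gamma^m \in R$ do not span $\tH_1(R;\Q)$.
\end{theorem*}

\begin{proof}[Proof of Theorem \ref{thm:not_finite}]
Let $\mathcal{C}$ be the set of nontrivial elements of $\pi$ which are freely homotopic to curves with at most $k$ double points. It is closed under conjugation. There are finitely many such curves up to homeomorphism, so the theorem above provides a subgroup $R$. Put $\Gamma = \pi/R$, and let $M \subseteq \Hom(R,\Q)$ be the space of homomorphisms vanishing on all $\gamma^m \in R$ with $\gamma \in \mathcal{C}$. This is a nonzero $\Gamma$-module.

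\textbf{Step 1: choice of a cohomology class.} We may assume that $\Gamma$ acts faithfully on $M$. Indeed, let $R' \supseteq R$ be the kernel of the action of $\pi$ on $M$. By transfer, each element of $M$ extends uniquely to a homomorphism $R' \rightarrow \Q$. The extension vanishes on every $\gamma^m \in R'$ with $\gamma \in \mathcal{C}$, because a further power lies in $R$. So we can replace $R$ by $R'$. Similarly, a $\Gamma$-invariant element of $M$ extends to a homomorphism $\pi \rightarrow \Q$ which kills all simple closed curves. Hence $M^\Gamma = 0$.

A rational vector space is not a finite union of proper subspaces, so some nonzero $\lambda \in M$ has trivial stabiliser in $\Gamma$. Rescale it to take integer values. Put $n_0 = |\Gamma|$, and for $z \in \C^\times$ define the $n_0$-dimensional representation
\begin{equation*}
\rho_z = \textnormal{Ind}_R^\pi \big( x \mapsto z^{\lambda(x)} \big).
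\end{equation*}

\textbf{Step 2: properties of $\rho_z$.} The restriction of $\rho_z$ to $R$ is the sum of the characters $z^{g\lambda}$ over $g \in \Gamma$. They are distinct when $z$ is not a root of unity, and then $\rho_z$ is irreducible by Mackey's criterion.

The matrices $\rho_z(\gamma)$ are monomial, and their nonzero entries are powers of $z$. The underlying permutations are even, since $|\Gamma|$ is odd. Thus $\det \rho_z = z^\nu$ for a homomorphism $\nu \colon \pi \rightarrow \Z$. Its restriction to $R$ is $\sum_g g\lambda \in M^\Gamma = 0$, so $\nu = 0$. Therefore $\rho_z$ takes values in $\SL_{n_0}(\C)$, and in $\SU(n_0)$ when $|z| = 1$.

If $\gamma \in \mathcal{C}$, then $\gamma^{n_0}$ lies in $R$ and is killed by every $g\lambda$. So $\rho_z(\gamma)^{n_0} = 1$. The characteristic polynomial of $\rho_z(\gamma)$ thus takes finitely many values, and by continuity it is independent of $z$. It follows that every function in $\cS_k(\Sigma,\SL_{n_0})$ is constant on the family. On the other hand, if $x \in R$ and $\lambda(x) \neq 0$, then
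\begin{equation*}
t_x(\rho_z) = \sum_{g \in \Gamma} z^{(g\lambda)(x)}
\end{equation*}
is a nonconstant Laurent polynomial. Restricting to $|z| = 1$ proves (1).

\textbf{Step 3: non-integrality.} For $n \geq n_0$, add $n - n_0$ trivial summands to $\rho_z$. If $t_x$ satisfied a monic equation over $\cS_k(\Sigma,\SL_n)$, then it would take only finitely many values on this family. It takes infinitely many, which proves (2).
\end{proof}

\section{Comments}

The obstruction in Section \ref{sec:derivation} exists in every rank at least two, but it is located at the reducible representation $\rho_0$. Theorem \ref{thm:not_finite} gives an obstruction at irreducible unitary representations. Taking $k = 0$, it shows that the differentials of functions of simple closed curves can fail to span the cotangent space at such a point, so this step of the argument in \cite{GX} does not extend to all $\SU(n)$. However, its rank $n_0$ is the degree of a cover over which we have little control. We do not know the answer to the following.

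\begin{question}
Let $\Sigma$ be closed of genus at least two. Do the differentials of the functions in $\cS(\Sigma,\SL_3)$ span the cotangent space of the character variety at every irreducible representation?
\end{question}

Our proof of Corollary \ref{cor:skein} specialises to $q^{1/n} = 1$, so it says nothing once $q^{1/n} - 1$ is inverted. Theorem \ref{thm:poisson} controls commutators to first order in $q^{1/n} - 1$, but we have not controlled the higher orders.

\begin{question}
Let $\Sigma$ be closed of genus at least two, and let $n \geq 3$. Is the $\SL_n$ skein algebra of $\Sigma$ generated by decorated simple closed curves over the field $\C(q^{1/n})$?
\end{question}

\end{document}
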